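\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,booktabs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2.6em,nosep}

\newcommand{\ML}{\mathrm{ML}}
\newcommand{\IPC}{\mathrm{IPC}}
\newcommand{\Skv}{\mathrm{Skv}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\DU}{\mathrm{DU}}
\newcommand{\kp}{\mathsf{kp}}
\newcommand{\du}{\mathsf{du}}
\newcommand{\su}{\mathsf{su}}
\newcommand{\Has}{\mathsf{Has}}
\newcommand{\Lacks}{\mathsf{Lacks}}
\newcommand{\Link}{\mathsf{Link}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Start}{\mathsf{Start}}
\newcommand{\Two}{\mathsf{Two}}
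\newcommand{\Three}{\mathsf{Three}}
\newcommand{\All}{\mathsf{All}}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}

\title[Medvedev Logic in Two Variables]{Medvedev Logic Is
$\Pi^0_1$-Complete in Two Variables,\\ and a Single Axiom Makes Its
Sublogics Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Medvedev logic $\ML$ was recently shown to be $\Pi^0_1$-complete. We
prove that its two-variable fragment is already $\Pi^0_1$-complete.
This is optimal, since the one-variable fragment is decidable. We also
give one short theorem of $\ML$ such that every intermediate logic
containing it and contained in $\ML$ has an undecidable two-variable
fragment. That fragment is $\Sigma^0_1$-complete whenever the logic is
recursively enumerable. This covers Skvortsov's logic of infinite
problems and Chen's finitely axiomatized strong union logic. For the
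modal logic of Medvedev frames, one variable suffices.

The proof assigns a two-variable formula to each Minsky machine. A
rejecting run gives a derivation of the formula from the fixed axiom,
and an accepting run gives a countermodel on a finite Medvedev frame.
\end{abstract}
\maketitle

\section{Introduction}

For a nonempty set $K$, let $F(K)$ be the Kripke frame whose worlds are
the nonempty subsets of $K$, the successors of a world being its
nonempty subsets. Medvedev's logic of finite problems \cite{Medvedev}
and Skvortsov's logic of infinite problems \cite{Skvortsov} are
\[
 \ML=\{\varphi:F(K)\models\varphi\text{ for all finite }K\},\qquad
 \Skv=\{\varphi:F(K)\models\varphi\text{ for all }K\}.
\]
The first is co-r.e., because finite countermodels can be listed. The
second is r.e.\ \cite{Skvortsov}. For a logic $L$, we write $L(n)$ for
the set of its theorems in $n$ fixed variables.

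Maksimova, Skvortsov, and Shehtman showed in 1979 that $\ML$ has no
finite axiomatization \cite{MSS}. Its decision problem was settled only
in September 2026. Pawlowski proved that $\ML$ is $\Pi^0_1$-complete
\cite{Pawlowski}. Independently, Almeida and Knudstorp proved that
$\ML$ and $\Skv$ are undecidable and distinct \cite{AK}. Xiao then
reduced $\ML$ to the logic $\mathsf{Cheq}$ of chequered sets
\cite{Xiao}. Ji and Xiao reduced it to the logic $\mathsf X$ of
cross-polytopes and to every logic in an interval $[\mathsf Y',\ML]$
\cite{JiXiao}.

All these results rest on tiling reductions in which the number of
variables grows with the tile set. Moreover, the lower end
$\mathsf Y'$ of the last interval is itself $\Pi^0_1$-hard. Two
questions therefore arise. How many variables does undecidability need?
Can finitely many theorems of $\ML$ already force it? We answer both.
Consider the formulas
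\begin{align*}
 \kp&=(\neg r\to y\vee z)\to(\neg r\to y)\vee(\neg r\to z),\\
 \du&=((\neg r\to x)\to y\vee z)\to(\neg r\wedge x\to y)\vee(r\to z),\\
 \su&=((\neg r\to x)\wedge(\neg x\to r)\to y\vee z)
       \to(x\to y)\vee(r\to z).
\end{align*}
The first is the Kreisel--Putnam axiom. The third is Chen's strong
union axiom \cite{Chen}, and the second weakens it to disjoint unions.
With $\IPC$ denoting intuitionistic logic, put
\[
 \DU^-=\IPC+\bigl(p\vee(p\to\kp\wedge\du)\bigr),\qquad
 \DU=\IPC+\kp+\du,\qquad \SU=\IPC+\su.
\]
Then $\DU^-\subseteq\DU\subseteq\SU\subseteq\Skv\subseteq\ML$.

Our main result (Theorem~\ref{thm:main}) is that \emph{for every
intermediate logic $L$ with $\DU^-\subseteq L\subseteq\ML$, the
fragment $L(n)$ is decidable iff $n\leq1$}. In particular, $\ML(2)$ is
$\Pi^0_1$-complete, while $\SU(2)$ and $\Skv(2)$ are
$\Sigma^0_1$-complete. The interval contains $\mathsf X$ and all of
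$[\mathsf Y',\ML]$. We also show that the modal logic of finite
Medvedev frames is $\Pi^0_1$-complete in one variable
(Theorem~\ref{thm:modal}).\footnote{We do not claim that $\DU^-$ is the
weakest possible lower end. Something beyond $\kp$ is needed, since
$\IPC+\kp$ is decidable \cite{Gabbay}. Nor do we treat
$\mathsf{Cheq}(2)$. Xiao's translation adds two variables, so our
theorem gives $\Pi^0_1$-completeness of $\mathsf{Cheq}(4)$.}

We simulate Minsky machines instead of tilings. The variables $p,q$
divide the points of the carrier into three classes. One class supports
a Rieger--Nishimura ladder, whose formulas serve as numerals. The points
of the other two classes are \emph{records}. A record stores nine
upsets of the ladder, which together spell out a configuration. Our
formula says that each record in one class has a record of the next
configuration in the other.

To follow a run, we must repeatedly change the part of a world that
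lies in one class while keeping the other parts fixed. The axioms $\kp$
and $\du$ allow exactly this, so a rejecting run becomes a derivation.
An accepting run needs only finitely many records and a finite piece of
the ladder, so it becomes a finite countermodel.

Several ingredients are borrowed. Unions of differently labelled sets
serve as a product structure in \cite{Pawlowski,AK}. Writing Minsky
configurations as formulas that describe points of a ladder is a
standard technique, due chiefly to Chagrov \cite[Ch.~16]{CZ}. Rybakov
used definable points in place of variables to embed $\IPC$ in its
two-variable fragment \cite{Rybakov}. Lemma~\ref{lem:cover} is a form
of a lemma of \cite{MSS}. The passage from $\varphi$ to
$p\vee(p\to\varphi)$ comes from \cite{JiXiao}, and the use of a minimal
world in Section~\ref{sec:modal} resembles Xiao's translation.

Section~\ref{sec:code} defines the formula $\alpha_M$ of a machine $M$.
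Sections~\ref{sec:reject} and~\ref{sec:accept} treat rejecting and
accepting runs. Section~\ref{sec:complexity} draws the conclusions
about complexity, and Section~\ref{sec:modal} handles the modal case.
Three routine lemmas are proved in Appendix~\ref{app}.

\section{The Minsky machine and its two-variable code}
\label{sec:code}

The connectives $\wedge,\vee$ bind more tightly than
$\to,\leftrightarrow$. A formula is \emph{positive} if it is built from
variables by $\wedge,\vee,\to$. For tuples of formulas,
$\vec\varphi\vee\chi$ is formed componentwise, and
$\vec\varphi\leftrightarrow\vec\psi$ is the conjunction of the
componentwise equivalences. In a Kripke model, truth persists upwards
along $\leq$. We use the standard fact that p-morphisms of models
preserve forcing in both directions.

\begin{lemma}[The chain of logics]\label{lem:chain}
$\DU^-\subseteq\DU\subseteq\SU\subseteq\Skv\subseteq\ML$.
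\end{lemma}

The proof is in Appendix~\ref{app}. We turn to the numerals.

\begin{definition}[The ladder]
Define positive formulas in $p,q$ by
\[
 a_0=p,\qquad b_0=q,\qquad a_{n+1}=a_n\vee b_n,\qquad
 b_{n+1}=b_n\to a_n,
\]
and put $f=(p\leftrightarrow q)\vee((p\leftrightarrow q)\to p)$.
For $N\geq2$, the model $\mathfrak L_N$ has a least point $\zero$, a
greatest point $\one$, and further points $u,w_0,\dots,w_N$. We have
$w_n<w_m$ iff $m\leq n-2$, and $u$ is incomparable with every $w_n$.
The variable $p$ holds exactly at $w_0,\one$, and $q$ holds exactly at
$w_1,\one$.
\end{definition}

\begin{lemma}[Properties of the ladder]\label{lem:ladder}
\leavevmode
\begin{enumerate}
\item If $m<n$, then $a_m\to a_n$, $b_m\to a_n$, and $a_m\to b_n$
 belong to $\IPC$.
\item In $\mathfrak L_N$, $w_m\Vdash a_n$ iff $m\leq n$, and
 $w_m\Vdash b_n$ iff $m<n$ or $m=n+1$.
\item In $\mathfrak L_N$, the point $\one$ forces all positive formulas
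 in $p,q$, the point $u$ forces $a_2$, and $f$ fails at $\zero$ and
 nowhere else.
\end{enumerate}
\end{lemma}

This too is proved in Appendix~\ref{app}.

\begin{definition}[Minsky machine]
A \emph{Minsky machine} $M$ has two counters and states $0,\dots,J$.
One state is \emph{accepting} and another is \emph{rejecting}. Each
remaining state carries one instruction of one of two forms:
\begin{itemize}[nosep]
\item increase counter $\nu$ and go to state $j'$;
\item if counter $\nu$ is zero, go to $j'$; otherwise decrease it and
 go to $j''$.
\end{itemize}
A \emph{configuration} is a tuple $c=(j,k_1,l_1,k_2,l_2)$ with
$l_\nu\leq k_\nu$. Here $j$ is the state, and $k_\nu,l_\nu$ count the
increases and decreases of counter $\nu$ so far. The counter's value is
thus $k_\nu-l_\nu$. Every non-rejecting configuration $c$ has a
successor $c'$, where $c'=c$ if $c$ is accepting. The \emph{run} of $M$
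starts at $c_0=(0,0,0,0,0)$. The machine \emph{accepts} or
\emph{rejects} if its run reaches the corresponding state.
\end{definition}

We count increases and decreases separately so that the numerals only
ever have to grow. Write $\langle n\rangle$ for the pair
$(a_{11+n},b_{11+n})$. We represent $c$ by the nine formulas
\[
 \vec g^{\,c}=(g^c_1,\dots,g^c_9)
 =(a_{11+j},\langle k_1\rangle,\langle l_1\rangle,
   \langle k_2\rangle,\langle l_2\rangle).
\]
The offset reserves the first levels of the ladder as addresses for the
nine components. By Lemma~\ref{lem:ladder}(a),
\begin{equation}\label{eq:offset}
 a_{10}\to g^c_i\in\IPC\qquad(1\leq i\leq9).
\end{equation}

\begin{definition}[Transition formula]
Fix $M$ and auxiliary variables $\vec x=(x_1,\dots,x_9)$ and
$\vec y=(y_1,\dots,y_9)$. Tests are expressed as follows.
\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
the state is $j$ & \multicolumn{2}{l}{$x_1\leftrightarrow a_{11+j}$}\\
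counter $1$ is zero; is positive & $x_2\to x_4$; & $x_5\to x_2$\\
counter $2$ is zero; is positive & $x_6\to x_8$; & $x_9\to x_6$\\
\bottomrule
\end{tabular}
\end{center}
An instruction of the first form gives one \emph{move}, and an
instruction of the second form gives two. The accepting state gives one
move, which changes nothing. The \emph{guard} $\gamma(\vec x)$ of a
move is the conjunction of its state test and its counter test, if it
has one. Its \emph{update} $\vec\tau(\vec x)$ is obtained from $\vec x$
by replacing $x_1$ with $a_{11+j}$, where $j$ is the new state. If the
move raises some $k_\nu$ or $l_\nu$, we also replace the corresponding
pair $(x_i,x_{i+1})$ with $(x_i\vee x_{i+1},\,x_{i+1}\to x_i)$.

Let $R(p,q,\vec x,\vec y)$ be the conjunction of the formulas
\[
 \gamma(\vec x)\to(\vec y\leftrightarrow\vec\tau(\vec x))\vee f,
\]
one for each move, and of the formula $\gamma_{\rm rej}(\vec x)\to f$,
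whose guard is the test for the rejecting state. Note that $R$ is
positive.
\end{definition}

\begin{lemma}[Transitions]\label{lem:transition}
\leavevmode
\begin{enumerate}
\item If $c$ is rejecting, then
 $R(p,q,\vec g^{\,c},\vec y)\to f\in\IPC$. Otherwise
 \[
 R(p,q,\vec g^{\,c},\vec y)\to
 (\vec y\leftrightarrow\vec g^{\,c'})\vee f\in\IPC.
 \]
\item Suppose $c$ is not rejecting, and $N-12$ is at least $J$ and at
 least every entry of $c$. Then
 $R(p,q,\vec g^{\,c},\vec g^{\,c'})$ holds everywhere in
 $\mathfrak L_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substitute $\vec g^{\,c}$ for $\vec x$. A state test becomes
$a_{11+j}\leftrightarrow a_{11+j'}$. A zero test becomes
$a_{11+k}\to a_{11+l}$ and a positivity test becomes
$b_{11+l}\to a_{11+k}$, where $l\leq k$. By
Lemma~\ref{lem:ladder}(a), a test that is true of $c$ becomes a theorem
of $\IPC$. Exactly one guard consists of true tests. If $c$ is not
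rejecting, the corresponding update satisfies
$\vec\tau(\vec g^{\,c})=\vec g^{\,c'}$. This proves (a).

For (b), Lemma~\ref{lem:ladder}(b) shows that a false test fails at
$w_{11+\max(j,j')}$, at $w_{11+k}$, or at $w_{12+l}$, respectively.
Hence it fails at $\zero$. Since $f$ holds at all other points, a
conjunct whose guard contains a false test holds everywhere. The
remaining conjunct has
$\vec g^{\,c'}\leftrightarrow\vec g^{\,c'}$ as a disjunct of its
consequent.
\end{proof}

It remains to eliminate $\vec x$ and $\vec y$. From now on $s$ ranges
over $\{p,q\}$, and $\bar s$ is the other variable. Put
\[
 \kappa_s=\neg\neg s\wedge\neg\bar s,\qquad E_s=\neg\kappa_s,\qquad
 I_s=\kappa_s\to s,\qquad E=E_p\vee E_q,\qquad
 \hat s=(E_p\wedge E_q\to s).
\]
For a positive formula $P(p,q)$, write $\hat P=P(\hat p,\hat q)$. We
write $\hat g^c$ for the tuple $(\hat g^c_1,\dots,\hat g^c_9)$.

In the intended model, $\kappa_s$ defines a class $B_s$ of records. The
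formula $E_s$ says that the current world contains no point of $B_s$,
and $I_s$ says that it omits at least one. The formula $\hat P$
evaluates $P$ on the ladder part of the world.

\begin{definition}[Code of a machine]\label{def:code}
For $1\leq i\leq9$, let
\[
 \mu_s=(E_{\bar s}\wedge\hat s\wedge I_s\to s),\qquad
 \delta_{s,i}=\hat a_{10}\vee(\hat a_i\to\hat a_{i-1}\vee\mu_s),
\]
and let $\vec\delta_s=(\delta_{s,1},\dots,\delta_{s,9})$. Define
\begin{align*}
 \Has_s(c)&=(\vec\delta_s\vee E_s\leftrightarrow\hat g^c\vee E_s),\\
 \Lacks_s(c)&=\Has_s(c)\to\hat f\vee E_s,\\
 \Link_s&=R(\hat p\vee E,\ \hat q\vee E,\ \vec\delta_s\vee E,\
            \vec\delta_{\bar s}\vee E),\\
 \Step_s&=(\Link_s\to\hat f\vee E)\to\hat f\vee E_s\vee I_{\bar s},\\
 \Start&=\Lacks_p(c_0)\to\hat f\vee I_p,\\
 \theta_M&=\Start\wedge\Step_p\wedge\Step_q\to\hat f\vee I_p\vee I_q.
\end{align*}
With $\pi=\neg\neg(p\vee q)$, the \emph{code} of $M$ is
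$\alpha_M=\pi\vee(\pi\to\theta_M)$.
\end{definition}

The code is computable from $M$ and contains only $p$ and $q$.
Informally, $\vec\delta_s$ reads the tuple stored in a record of $B_s$,
and $\Has_s(c)$ says that this tuple represents $c$. The formula
$\Step_s$ concerns worlds that contain the root of the ladder, some
record of $B_s$, and all of $B_{\bar s}$. It asks each of them to
contain a linked pair of records.

\section{From a rejecting run to a derivation}
\label{sec:reject}

In this section $\Delta\vdash\varphi$ means
$\bigwedge\Delta\to\varphi\in\DU$, and $\equiv$ is equivalence in
$\DU$. Call $\varphi$ \emph{$s$-blind} if $E_s\to\varphi\vdash\varphi$.
Intuitively, such a formula does not depend on the part of a world that
lies in $B_s$.

\begin{lemma}[Blind formulas]\label{lem:blind}
\leavevmode
\begin{enumerate}
\item The $s$-blind formulas are closed under $\wedge,\vee,\to$. They
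 include $E_{\bar s}$, every $\hat P$, every $\delta_{\bar s,i}$, and
 every $\Has_{\bar s}(c)$.
\item If $\varphi,\psi$ are $s$-blind and $\chi$ is $E_s$ or $I_s$,
 then $\varphi\to\psi\vee\chi\vdash(\varphi\to\psi)\vee\chi$.
\item If $Q$ is positive and the formulas $\vec\varphi$ are $s$-blind,
 then $Q(\vec\varphi\vee E_s)\equiv Q(\vec\varphi)\vee E_s$.
\item If $P(p,q)$ is positive, then
 $P(\hat p\vee E,\hat q\vee E)\equiv\hat P\vee E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), closure under $\wedge$ and $\to$ holds in $\IPC$. Closure under
$\vee$ follows from $\kp$ with $r=\kappa_s$. Every formula of the form
$E_s\wedge\psi\to\chi$ is $s$-blind, which covers $\hat p$, $\hat q$,
and $\mu_{\bar s}$. Since $\kappa_{\bar s}\vdash E_s$, the formula
$E_{\bar s}$ is $s$-blind as well. The other listed formulas are
positive combinations of these four.

For (b), assume $\varphi\to\psi\vee\chi$. Blindness of $\varphi$ gives
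$(\neg\kappa_s\to\varphi)\to\psi\vee\chi$. By $\du$ we obtain
\[
 (\neg\kappa_s\wedge\varphi\to\psi)\vee(\kappa_s\to\chi).
\]
The first disjunct yields $\varphi\to\psi$ by blindness of $\psi$. The
second yields $\chi$, because $\chi$ is an implication with antecedent
$\kappa_s$.

For (c), use induction on $Q$. The cases of $\wedge$ and $\vee$ hold in
any distributive lattice. For implication, (a) and (b) give
\[
 (\varphi\vee E_s\to\psi\vee E_s)\equiv(\varphi\to\psi\vee E_s)
 \equiv(\varphi\to\psi)\vee E_s.
\]

For (d), apply (c) first to the $q$-blind formulas
$\hat p\vee E_p,\ \hat q\vee E_p$, and then to the $p$-blind formulas
$\hat p,\hat q$.
\end{proof}

The next lemma says that if no record of the next configuration is
available, then no record of the present one is available either.

\begin{lemma}[One step backwards]\label{lem:back}
If $c$ is rejecting, then $\Step_s\vdash\Lacks_s(c)\vee I_{\bar s}$.
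Otherwise
\[
 \Step_s,\ \Lacks_{\bar s}(c')\vdash\Lacks_s(c)\vee I_{\bar s}.
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the substitution $p\mapsto\hat p\vee E$,
$q\mapsto\hat q\vee E$, $\vec y\mapsto\vec\delta_{\bar s}\vee E$.
The formula $\Has_s(c)$ implies
$\vec\delta_s\vee E\leftrightarrow\hat g^c\vee E$. By
Lemma~\ref{lem:blind}(d) and replacement of equivalents,
\[
 \Has_s(c),\ \Link_s\vdash\sigma\bigl(R(p,q,\vec g^{\,c},\vec y)\bigr).
\]
Suppose $c$ is not rejecting. Applying $\sigma$ to
Lemma~\ref{lem:transition}(a), and using Lemma~\ref{lem:blind}(d)
again, we get
\[
 \Has_s(c),\ \Link_s\vdash
 (\vec\delta_{\bar s}\vee E\leftrightarrow\hat g^{c'}\vee E)
 \vee\hat f\vee E.
\]
The components of $\vec\delta_{\bar s}\vee E_{\bar s}$ and
$\hat g^{c'}\vee E_{\bar s}$ are $s$-blind. So by
Lemma~\ref{lem:blind}(c), the first disjunct is equivalent to
$\Has_{\bar s}(c')\vee E_s$. It follows that
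\[
 \Lacks_{\bar s}(c'),\ \Has_s(c)\vdash\Link_s\to\hat f\vee E.
\]
The conclusion here is the antecedent of $\Step_s$. Therefore
\[
 \Step_s,\ \Lacks_{\bar s}(c')\vdash
 \Has_s(c)\to(\hat f\vee E_s)\vee I_{\bar s}.
\]
Both $\Has_s(c)$ and $\hat f\vee E_s$ are $\bar s$-blind, so
Lemma~\ref{lem:blind}(b) gives $\Lacks_s(c)\vee I_{\bar s}$.

If $c$ is rejecting, Lemma~\ref{lem:transition}(a) gives
$\Has_s(c)\vdash\Link_s\to\hat f\vee E$ directly. The last two steps
then apply without the extra hypothesis.
\end{proof}

\begin{theorem}[Rejection implies derivability]\label{thm:reject}
If $M$ rejects, then $\alpha_M\in\DU^-$.
\end{theorem}

\begin{proof}
Let $c_0,\dots,c_T$ be the run, with $c_T$ rejecting.
Lemma~\ref{lem:back} and downward induction on $t$ show that, for both
values of $s$,
\[
 \Step_p,\ \Step_q\vdash\Lacks_s(c_t)\vee I_p\vee I_q.
\]
Taking $t=0$, $s=p$ and using $\Start$, we obtain $\theta_M\in\DU$.

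Now consider the formulas $\psi$ with $\pi\vee(\pi\to\psi)\in\DU^-$.
They include all theorems of $\IPC$ and all substitution instances of
$\kp$ and $\du$. They are closed under modus ponens, by distinguishing
cases on the disjunctions. Hence they include all of $\DU$, and in
particular $\theta_M$.
\end{proof}

\section{From an accepting run to a finite countermodel}
\label{sec:accept}

Suppose that $M$ accepts. Fix an initial part $c_0,\dots,c_T$ of its
run, with $T\geq1$ and $c_T$ accepting. Put $t'=\min(t+1,T)$, so that
$c_{t'}$ is the successor of $c_t$. Choose $N$ with $N-12$ at least $J$
and at least every entry of these configurations. By
Lemma~\ref{lem:ladder}(b), every $g_i^{c_t}$ fails at $\zero$ in
$\mathfrak L_N$. Call $\zero$ and the points $w_n$ with $n\geq11$
\emph{deep}. They are exactly the points of $\mathfrak L_N$ that fail
$a_{10}$.

We first enlarge the ladder. For $0\leq t\leq T$ and $1\leq i\leq9$,
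add new points $v_t$ and $m_{i,t}$. The new strict inequalities are
exactly the following:
\begin{itemize}[nosep]
\item $v_t<\one$;
\item $m_{i,t}<v_t$, $m_{i,t}<\one$, and $m_{i,t}<w_j$ for $j\leq i-2$;
\item $x<m_{i,t}$ whenever $x$ is deep and
 $x\nVdash g_i^{c_t}$ in $\mathfrak L_N$;
\item $x<v_t$ whenever $x$ is deep and $x<m_{i,t}$ for some $i$.
\end{itemize}
The relation is transitive because failure of a formula persists
downwards, and because every deep point lies below $w_0,\dots,w_9$. We
obtain a poset $G$ with least point $\zero$ and greatest point $\one$.

The map $G\to\mathfrak L_N$ that fixes the old points, sends $v_t$ to
$\one$, and sends $m_{i,t}$ to $w_i$ is a p-morphism. Indeed, it is
monotone because deep points lie below $w_i$, and the successors of
each new point map onto the successors of its image. We pull the
valuation back along this map. Thus old points force the same formulas
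as before, $v_t$ forces the same formulas as $\one$, and $m_{i,t}$
forces the same formulas as $w_i$.

\begin{lemma}[Covering]\label{lem:cover}
There is a map $h:\mathcal P(G)\to G$ such that:
\begin{enumerate}
\item $h(G)=\zero$, and $h(X)=\one$ whenever $|X|\leq1$;
\item if $Y\subseteq X$, then $h(X)\leq h(Y)$;
\item if $h(X)<y$, then $h(Y)=y$ for some nonempty $Y\subseteq X$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app}. Now take new records $t_s$, for
$0\leq t\leq T$ and $s\in\{p,q\}$, and put
\[
 B_s=\{t_s:0\leq t\leq T\},\qquad
 K=G\mathbin{\dot\cup}B_p\mathbin{\dot\cup}B_q.
\]
For $U\subseteq K$, write $h(U)=h(U\cap G)$. By Lemma~\ref{lem:cover},
$h$ is a p-morphism from the frame $F(K)$ onto the poset $G$. We let a
world $U$ force $s$ iff all of the following hold:
\begin{enumerate}[label=\textup{(V\arabic*)},leftmargin=3.4em]
\item $U\cap B_{\bar s}=\varnothing$;
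\item $B_s\nsubseteq U$;
\item $h(U)\Vdash s$ in $G$;
\item there is no $t$ with $t_s\in U$ and $h(U)\leq v_t$.
\end{enumerate}
Each condition passes to subsets, so this valuation is persistent.

\begin{lemma}[Reading the records]\label{lem:read}
The following hold for every world $U$ of $F(K)$.
\begin{enumerate}
\item $U\Vdash E_s$ iff $U\cap B_s=\varnothing$, and $U\Vdash I_s$ iff
 $B_s\nsubseteq U$.
\item For positive $P(p,q)$, we have $U\Vdash\hat P$ iff
 $h(U)\Vdash P$.
\item $U\nVdash\mu_s$ iff there is $t$ with $t_s\in U$ and
 $h(U)\leq v_t$.
\item If $U\cap B_s\subseteq\{t_s\}$, then $U\Vdash\Has_s(c_t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), recall that $h$ sends all singletons to $\one$ and that
$|B_s|\geq2$. So singletons from $G$ force both variables, while
singletons from $B_s$ force $s$ and fail $\bar s$. Hence a world forces
$\kappa_s$ iff it is contained in $B_s$. Among these worlds, only $B_s$
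itself fails $s$. Both claims follow.

For (b), part (a) shows that $U\Vdash\hat s$ iff every nonempty
$X\subseteq U\cap G$ forces $s$. For such $X$ only (V3) matters, so this
is equivalent to $h(U)\Vdash s$. This includes the case
$U\cap G=\varnothing$, where $h(U)=\one$. The claim extends to all $P$
because $h$ is a p-morphism.

For (c), a world forces $E_{\bar s}\wedge\hat s\wedge I_s$ iff it
satisfies (V1)--(V3). So if $U$ fails $\mu_s$, some subset of $U$
violates (V4), and then $U$ violates it too. Conversely, suppose
$t_s\in U$ and $h(U)\leq v_t$. Choose $X\subseteq U\cap G$ with
$h(X)=v_t$. Then $X\cup\{t_s\}$ satisfies (V1)--(V3) and violates (V4).

For (d), we must show that $\delta_{s,i}\vee E_s$ and
$\hat g_i^{c_t}\vee E_s$ agree at every nonempty $V\subseteq U$. This
is clear if $t_s\notin V$, so let $V\cap B_s=\{t_s\}$.

The points of $G$ below or equal to $v_t$ are $v_t$, the points
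$m_{j,t}$, and some deep points. By Lemma~\ref{lem:ladder}, the only one
among them that forces $a_i$ and fails $a_{i-1}$ is $m_{i,t}$. By (b)
and (c), $V$ therefore fails $\hat a_i\to\hat a_{i-1}\vee\mu_s$ iff some
$V'\subseteq V$ contains $t_s$ and has $h(V')=m_{i,t}$. By
Lemma~\ref{lem:cover}, this happens iff $h(V)\leq m_{i,t}$. Hence
\begin{align*}
 V\nVdash\delta_{s,i}
 &\iff h(V)\text{ is deep and }h(V)\leq m_{i,t}\\
 &\iff h(V)\text{ is deep and }h(V)\nVdash g_i^{c_t}.
\end{align*}
By \eqref{eq:offset}, only deep points can fail $g_i^{c_t}$. So the last
condition is equivalent to $V\nVdash\hat g_i^{c_t}$.
\end{proof}

\begin{theorem}[Acceptance implies refutability]\label{thm:accept}
If $M$ accepts, then $\alpha_M\notin\ML$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:ladder}(c) and~\ref{lem:read}(b), a world $U$ fails
$\hat f$ iff $h(U)=\zero$. In particular, $K$ fails
$\hat f\vee I_p\vee I_q$. We check that $K$ forces $\Start$ and both
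formulas $\Step_s$.

Suppose $U$ fails $\hat f\vee I_p$. Then $h(U)=\zero$ and
$B_p\subseteq U$. The subset $(U\cap G)\cup\{0_p\}$ forces
$\Has_p(c_0)$ by Lemma~\ref{lem:read}(d), and it fails $\hat f\vee E_p$.
So $U$ fails $\Lacks_p(c_0)$. This verifies $\Start$.

Suppose next that $U$ fails $\hat f\vee E_s\vee I_{\bar s}$. Then
$h(U)=\zero$, some $t_s$ lies in $U$, and $B_{\bar s}\subseteq U$. Put
\[
 V=(U\cap G)\cup\{t_s,\,(t')_{\bar s}\}\subseteq U.
\]
This world fails $\hat f\vee E$. By Lemma~\ref{lem:read}(d), it forces
$\Has_s(c_t)$ and $\Has_{\bar s}(c_{t'})$. Hence it forces $\Link_s$ iff
it forces
\[
 R(\hat p\vee E,\ \hat q\vee E,\ \hat g^{c_t}\vee E,\
   \hat g^{c_{t'}}\vee E).
\]
Let $P=R(p,q,\vec g^{\,c_t},\vec g^{\,c_{t'}})$. Since
$\DU\subseteq\ML$, Lemma~\ref{lem:blind}(d) applies in our model, and
shows that the displayed formula is equivalent to $\hat P\vee E$. By
Lemmas~\ref{lem:transition}(b) and~\ref{lem:read}(b), $\hat P$ holds
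everywhere. Thus $V\Vdash\Link_s$, and $U$ fails
$\Link_s\to\hat f\vee E$. This verifies $\Step_s$, so
$K\nVdash\theta_M$.

Finally, add one point $d$ to the carrier, and let both variables fail
at all worlds containing $d$. Forcing at subsets of $K$ is unchanged.
The world $K$ forces $\pi$ and fails $\theta_M$, while $K\cup\{d\}$
fails $\pi$. Therefore $K\cup\{d\}$ fails $\alpha_M$.
\end{proof}

\section{The complexity of the two-variable fragments}
\label{sec:complexity}

Completeness below refers to computable many-one reductions. We use the
universality of two-counter machines in the following form
\cite[Ch.~14]{Minsky}.

\begin{theorem}[Minsky]\label{thm:minsky}
Fix a standard numbering of programs without input that may accept,
reject, or run forever. From an index $e$ one can compute a Minsky
machine $M_e$ that, started with empty counters, has the same outcome
as program $e$.
\end{theorem}

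\begin{theorem}[Main theorem]\label{thm:main}
Let $L$ be an intermediate logic with $\DU^-\subseteq L\subseteq\ML$.
\begin{enumerate}
\item The fragment $L(n)$ is decidable iff $n\leq1$.
\item If $L$ is r.e., then $L(2)$ is $\Sigma^0_1$-complete.
\item If $L$ is co-r.e., then $L(2)$ is $\Pi^0_1$-complete.
\end{enumerate}
In particular, $\ML(2)$ is $\Pi^0_1$-complete.
\end{theorem}

\begin{proof}
The one-variable formulas modulo $L$ form a quotient of the
Rieger--Nishimura algebra, and every proper quotient of that algebra is
finite \cite{Nishimura}. So $L(1)$ either equals $\IPC(1)$ or is decided
by a finite algebra. It is decidable in both cases.

Put $S=\{e:\alpha_{M_e}\in L\}$. This set reduces to $L(2)$. By
Theorems~\ref{thm:reject} and~\ref{thm:accept}, it contains every
rejecting program and no accepting one. The rest is the usual argument
for effectively inseparable sets. If $S$ were decidable, the recursion
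theorem would give a program $e$ that accepts if $e\in S$ and rejects
otherwise. This is impossible, which proves (a).

For (b), the set $S$ is r.e. Let $W$ be any r.e.\ set. By the recursion
theorem, we can compute from $n$ a program $e(n)$ that searches in
parallel for $n\in W$ and for $e(n)\in S$. It rejects if the former
search succeeds first, and accepts if the latter does. It can never
accept, since accepting programs lie outside $S$. Hence if $n\in W$, it
rejects, and $e(n)\in S$. If $n\notin W$, then $e(n)\notin S$, as
otherwise it would accept. So $W$ reduces to $S$.

For (c), apply the same argument to the complement of $S$, with
acceptance and rejection exchanged.
\end{proof}

Ji and Xiao show that $\mathsf X$ and $\mathsf Y'$ are contained in
$\ML$, and that they contain $p\vee(p\to\varphi)$ whenever
$\varphi\in\ML$ and $p$ does not occur in $\varphi$ \cite{JiXiao}. Both
therefore contain $\DU^-$. So the theorem applies to $\mathsf X$ and to
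every logic in $[\mathsf Y',\ML]$.

\begin{corollary}
The two-variable fragments of $\DU^-$, $\DU$, $\SU$, and $\Skv$ are
$\Sigma^0_1$-complete. The first three logics lack the finite model
property.
\end{corollary}

\begin{proof}
All four logics are r.e. A finitely axiomatized logic with the finite
model property is decidable \cite{Harrop}.
\end{proof}

\begin{corollary}
Every intermediate logic that contains $\kp$ and $\du$ and has the
disjunction property has an undecidable two-variable fragment.
\end{corollary}

\begin{proof}
By a theorem of Maksimova \cite{Maksimova}, every intermediate logic
with the disjunction property that contains $\kp$ is contained in $\ML$.
\end{proof}

No formula in one variable separates $\Skv$ from $\ML$ \cite{SS}. With
two variables the situation changes completely.

\begin{corollary}
There are continuum many logics between $\Skv$ and $\ML$ with pairwise
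distinct two-variable fragments. In particular, $\Skv(2)\neq\ML(2)$.
\end{corollary}

\begin{proof}
Regard sets of formulas as points of Cantor space. Since $\Skv$ is r.e.\
and $\ML$ is co-r.e., the logics between them form a nonempty
effectively closed class. By compactness, so do their two-variable
fragments. An isolated point of an effectively closed class is
computable, so by Theorem~\ref{thm:main} the latter class has none. A
nonempty perfect set has the cardinality of the continuum.
\end{proof}

\section{The modal logic of Medvedev frames}
\label{sec:modal}

Let $\ML_\Box$ be the set of modal formulas valid on all finite frames
$F(K)$ \cite{Shehtman}. Valuations are now arbitrary, and $\Box$ ranges
over the nonempty subsets of a world. This logic is undecidable
\cite{AK}. Its variable-free fragment is trivial, because the frames
are reflexive. The following bound is therefore optimal.

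\begin{theorem}[One modal variable]\label{thm:modal}
The one-variable fragment of $\ML_\Box$ is $\Pi^0_1$-complete.
\end{theorem}

\begin{proof}
Membership in $\Pi^0_1$ follows by listing finite models. For hardness
we reduce $\ML(2)$, using a modal variable $r$. In a finite model, let
$O$ be the set of points whose singletons satisfy $r$. Write each world
as $X\cup Y$, with $X\subseteq O$ and $Y\cap O=\varnothing$. Then
$\xi=\Box\Diamond r$ holds iff $Y=\varnothing$, and
$\eta=\Box\Diamond\neg r$ holds iff $X=\varnothing$. Put
\[
 \Two=\Diamond(\xi\wedge\neg r),\qquad
 \Three=\Diamond(\xi\wedge r\wedge\Diamond\neg r),\qquad
 \All=\Diamond(\eta\wedge r).
\]
The first two formulas depend only on $X$. The third depends only on
$Y$, and implies $Y\neq\varnothing$. Define a translation that commutes
with $\bot,\wedge,\vee$ by
\begin{gather*}
 p^\circ=\Box(\neg\xi\wedge\neg\eta\wedge\neg\Two\to r),\qquad
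 q^\circ=\Box(\neg\xi\wedge\Two\wedge\neg\Three\to r),\\
 (\varphi\to\psi)^\circ
 =\Box(\Three\wedge\neg\xi\wedge\varphi^\circ\to\psi^\circ).
\end{gather*}

Suppose $X\subseteq O$ is minimal among the sets satisfying $\Three$.
For nonempty $Y$ disjoint from $O$, let $Y\Vdash s$ iff
$X\cup Y\models s^\circ$. This valuation is persistent. The subsets of
$X\cup Y$ satisfying $\Three\wedge\neg\xi$ are exactly the sets
$X\cup Y'$ with $\varnothing\neq Y'\subseteq Y$. By induction on
$\varphi(p,q)$,
\begin{equation}\label{eq:modal}
 Y\Vdash\varphi\iff X\cup Y\models\varphi^\circ.
\end{equation}

We claim that $\varphi\in\ML$ iff $\ML_\Box$ contains
\[
 \varphi^*=\Three\wedge\All\to
 \Diamond(\Three\wedge\All\wedge\varphi^\circ).
\]
Let $\varphi\in\ML$, and let $X_0\cup Y$ satisfy $\Three\wedge\All$.
Choose a minimal $X\subseteq X_0$ satisfying $\Three$. By
\eqref{eq:modal}, the world $X\cup Y$ witnesses the consequent.

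Conversely, let $\varphi$ fail at the root of a model on a finite frame
$F(K)$. We may assume $|K|\geq2$, since a one-point model can be copied
to every world of a larger frame. Add a set $O$ of three new points.
For $X\subseteq O$ and $Y\subseteq K$, make $r$ true at $X\cup Y$ in
exactly these cases:
\begin{itemize}[nosep]
\item $Y=\varnothing$ and $|X|$ is odd;
\item $X=\varnothing$ and $Y=K$;
\item $|X|=1$, $Y\neq\varnothing$, and $Y\Vdash p$;
\item $|X|=2$, $Y\neq\varnothing$, and $Y\Vdash q$.
\end{itemize}
The singletons satisfying $r$ are those from $O$. The formulas $\Two$,
$\Three$, and $\All$ now say that $|X|\geq2$, $X=O$, and $Y=K$,
respectively. By persistence, $O\cup Y\models s^\circ$ iff
$Y\Vdash s$, for every nonempty $Y\subseteq K$. Thus $O\cup K$ fails
$\varphi^\circ$ by \eqref{eq:modal}. It is the only world satisfying
$\Three\wedge\All$, so it fails $\varphi^*$.
\end{proof}

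\section*{Use of generative AI}

The arguments and the text of this paper were produced by an AI system.
The proofs have not been checked in a proof assistant.

\appendix
\section{Proofs of the opening lemmas and the covering lemma}
\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
The first and last inclusions are immediate. Substituting $\neg r$ for
both $r$ and $x$ in $\su$ gives $\kp$, because $\neg\neg r\to\neg r$ is
equivalent to $\neg r$. The antecedent of $\du$ implies that of $\su$,
and the consequent of $\su$ implies that of $\du$. Hence
$\DU\subseteq\SU$.

It remains to verify $\su$ on an arbitrary frame $F(K)$. Suppose $U$
fails both $x\to y$ and $r\to z$. Choose $X,Y\subseteq U$ such that $X$
forces $x$ and fails $y$, while $Y$ forces $r$ and fails $z$. Then
$X\cup Y$ fails $y\vee z$. A nonempty subset of $X\cup Y$ that forces
$\neg r$ is disjoint from $Y$, so it lies in $X$ and forces $x$. Thus
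$X\cup Y\Vdash\neg r\to x$, and symmetrically
$X\cup Y\Vdash\neg x\to r$. So $U$ fails the antecedent of $\su$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ladder}]
Part (a) follows from the theorems $a_n\to a_{n+1}$, $b_n\to a_{n+1}$,
and $a_n\to b_{n+1}$ of $\IPC$.

The point $\one$ is maximal and forces $p$ and $q$, so it forces all
positive formulas in them. We prove (b) by induction on $n$. The case
$n=0$ is the valuation, and the step for $a_{n+1}$ is immediate. Among
the $w_m$, only $w_{n+1}$ (if present) forces $b_n$ and fails $a_n$.
Hence $w_m\Vdash b_{n+1}$ iff $m\neq n+1$ and $m<n+3$, as required.

For the rest of (c), $u$ forces $b_1=q\to p$, and so it forces $a_2$.
The formula $p\leftrightarrow q$ holds exactly at $u$ and $\one$, since
every other point lies below or equals $w_0$ or $w_1$. Therefore
$(p\leftrightarrow q)\to p$ fails exactly at $u$ and $\zero$, and $f$
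fails exactly at $\zero$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Put $C(X)=(G\setminus X)\cup\{\zero\}$. Let $h(X)$ be the greatest
element of $C(X)$ if this set is a chain, and $\one$ otherwise. Clearly
$h(G)=\zero$. If $|X|\leq1$, then $C(X)$ contains two of the pairwise
incomparable points $u,w_0,w_1$, so $h(X)=\one$. This proves (a).

If $Y\subseteq X$, then $C(X)\subseteq C(Y)$. Either $h(Y)=\one$, or
both sets are chains and $\max C(X)\leq\max C(Y)$. This proves (b).

If $h(X)<y$, then $C(X)$ is a chain lying strictly below $y$. So
$y\in X$ and $h(X\setminus\{y\})=y$. The set $X\setminus\{y\}$ is
nonempty, because $|X|\geq2$ by (a). This proves (c).
\end{proof}

\end{document}
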